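\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\sL}{\mathsf L}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{The Cauchy problem for the Ostrovsky equation\\ with negative dispersion in $H^{-1}(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ostrovsky equation
\[
\p_x\Bigl(u_t-\beta\p_x^3u+\tfrac12\p_x(u^2)\Bigr)-\gamma u=0,\qquad \beta<0<\gamma .
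\]
Li, Huang and Yan proved that its Cauchy problem is locally well-posed in $H^{-3/4}(\R)$. We prove that it is globally well-posed in $H^s(\R)$ for every $s\ge-1$, with no condition on the size or on the low frequencies of the data. The range is optimal, since norm inflation occurs for every $s<-1$. The main new tool is a Hilbert--Schmidt norm, built from the Lax operator of the KdV equation, in which the linearized Ostrovsky flow is bounded uniformly over backgrounds bounded in $H^{-1}(\R)$.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{ost}
u_t-\beta\p_x^3u+\tfrac12\p_x(u^2)-\gamma\p_x^{-1}u=0,\qquad u(0,x)=u_0(x),\quad x\in\R,
\end{equation}
for a real function $u$. Ostrovsky \cite{O} derived the equation for long waves of small amplitude in a rotating fluid. The coefficient $\gamma>0$ comes from the Coriolis force, and $\gamma=0$ gives the KdV equation. The case $\beta<0$, called negative dispersion, is the one relevant to surface and internal waves in the ocean.

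Isaza and Mej\'{\i}a \cite{IM1,IM3} and Tsugawa \cite{Ts} proved local well-posedness of \eqref{ost} in $H^s(\R)$ for $s>-3/4$. The endpoint $s=-3/4$ was reached by Li, Huang and Yan \cite{LHY} for $\beta<0$, and by Yan, Li, Huang and Duan \cite{YLHD} for $\beta>0$. These results rest on contraction in Bourgain spaces, which cannot succeed for $s<-3/4$ \cite{IM3}. Global well-posedness was proved for $s>-3/10$ in \cite{IM2}, and \cite{LHY} left it open in the range $s\ge-3/4$. We know of no well-posedness result for \eqref{ost} in $H^s(\R)$ with $s<-3/4$.

For the KdV equation the solution map is not uniformly continuous below $H^{-3/4}$ \cite{CCT}. Nevertheless Buckmaster and Koch \cite{BK} obtained a priori bounds in $H^{-1}(\R)$, and Killip and Vi\c{s}an \cite{KV} proved well-posedness there by means of commuting flows. Well-posedness fails for $s<-1$ by a theorem of Molinet \cite{Mo}; see Carles \cite{Ca} for norm inflation. Commuting flows are not available for the non-integrable equation \eqref{ost}. For other perturbations of KdV, Ifrim and Laurens \cite{IL} proved a priori bounds in $H^{-1}(\R)$, and Shan \cite{Sh} constructed $H^{-1}$ trajectories of the damped and forced periodic equation, without uniqueness. The method of Chapouto, Correia and Ramos \cite{CCR} does not need integrability, but on the $H^s$ scale it requires $s>-3/4$. The central difficulty below $H^{-3/4}$ is to estimate the difference of two solutions.

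Let $\beta<0$ and $a^4=\gamma/(3|\beta|)$. The substitution $u(t,x)=-6|\beta|a^2q(|\beta|a^3t,ax)$ turns \eqref{ost} into
\begin{equation}\label{q}
q_t=\cK(q)+f,\qquad \cK(q)=-q'''+6qq',\qquad f=3\p^{-1}q .
\end{equation}
Its linearization is
\begin{equation}\label{lin}
p_t=-p'''+6(qp)'+3\p^{-1}p .
\end{equation}
Consider the Lax pair $L=-\p^2+q$, $P=-4\p^3+3(q\p+\p q)$ of KdV. For operators $Z$ put $D_tZ=Z_t-[P,Z]$ and $\cA Z=[L,Z]$. If functions are regarded as multiplication operators, \eqref{q} and \eqref{lin} become
\begin{equation}\label{key}
D_tL=f,\qquad D_tp=3(\cA^2+1)\p^{-1}p .
\end{equation}
The operator $\cA^2+1$ is positive because the dispersion is negative. We shall see that, as a consequence, the Hilbert--Schmidt norm of $(\cA-i)^{-1}p$ changes only through the term $f$ in the first equation. This is the key observation of the paper. Two further steps are needed. The function $f$ is not controlled at low frequency, which we repair by normal forms. Also, the norm is too strong for data in $H^{-1}$, and we weaken it by means of a recursion operator.

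Several ingredients are borrowed. The substitution in Lemma \ref{L21} is a form of the diagonal Green's function, and its microscopic conservation law is due to Killip and Vi\c{s}an \cite{KV}. The norms $|\cdot|_\kappa$ and their use for equicontinuity come from \cite{KVZ,KV}. Almost conservation in the presence of a smooth background appears in \cite{La,IL}. Differences of bounded KdV solutions were estimated through their Green's functions in \cite{CKV}. Equation \eqref{lin} has the form of the linearized KP-II equation at one transverse frequency, and the operator $\Lambda$ of Lemma \ref{L25} is the Lenard recursion operator with a correction of KP type; compare \cite{SF}. The kernel of $(\cA-i)^{-1}p$ is modelled on the Gelfand--Levitan transformation kernels.

We now fix the notation. Primes and $\p$ denote derivatives in the space variable, $\p^{-1}$ has symbol $1/(i\xi)$, and $\hat u$ is the unitary Fourier transform. The symbol $\|\cdot\|$ denotes the norm of $L^2(\R)$ for functions on $\R$, and the norm of $L^2(\R^2)$ for kernels, that is, the Hilbert--Schmidt norm. The operator norm on $L^2(\R)$ is $\|\cdot\|_\op$, and $\ad_FZ=[F,Z]$. Inner products are linear in the first argument. For $\kappa\ge1$,
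\[
|u|_\kappa^2=\int\frac{|\hat u(\xi)|^2}{\xi^2+4\kappa^2}\,d\xi,
\]
and $\Pi_\kappa$ is the projection onto the frequencies $|\xi|\le1/(2\kappa)$.

A datum is \emph{regular} if it is real and its Fourier transform lies in $C_c^\infty(\R\setminus\{0\})$. Such data are dense in every real $H^s(\R)$. We use from \cite{IM1,IM2} that \eqref{ost} is globally well-posed in $H^s(\R)$ for every $s\ge0$. A regular datum thus generates a global \emph{regular solution}, and Duhamel's formula shows that $q,\p^{-1}q,q_t\in C(\R;H^\infty)$. Constants written $C_q$ may depend on high norms of $q$. They serve only to justify computations.

Our results are the following.

\begin{Theorem}\label{T1}
Let $\beta<0$, $\gamma>0$ and $s\ge-1$. Then \eqref{ost} is globally well-posed in $H^s(\R)$. That is, for every $T>0$ the map $u_0\mapsto u$, defined on regular data, has a unique continuous extension from $H^s(\R)$ to $C([-T,T];H^s(\R))$.
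\end{Theorem}

\begin{Theorem}\label{T2}
Let $\beta<0$, $\gamma>0$ and $s<-1$. There are regular solutions $u_n$ of \eqref{ost} and times $t_n\to0$ such that $\|u_n(0)\|_{H^s}\to0$ and $\|u_n(t_n)\|_{H^s}\to\infty$.
\end{Theorem}

Section 2 contains the estimates at a fixed time. Section 3 gives a priori estimates for \eqref{q}, and Section 4 gives the estimates for \eqref{lin}. Theorem \ref{T1} is proved in Section 5, and Theorem \ref{T2} in the appendix.

\medskip
\noindent\textbf{Remark.} Well-posedness is understood as in \cite{KV}: a rough solution is the limit of the regular solutions along any approximation of its datum. We make no claim of unconditional uniqueness. For $u_0\in H^{-3/4}$ our solution coincides, by continuity, with the local solution of \cite{LHY}, which is therefore global. Our proof of Theorem \ref{T1} does not cover $\beta>0$.

\section{Preliminaries}

The implicit constants in the first two lemmas are absolute.

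\begin{Lemma}\label{L21}
There is $\delta_0>0$ with the following property. Let $\kappa\ge1$, and let $w\in H^\infty$ be real with $a:=|w|_\kappa\le\delta_0\kappa^{1/2}$. Then the equation
\begin{equation}\label{sub}
w=\kappa^2(e^{2\ell}-1)+\tfrac14\ell'^2-\tfrac12\ell''
\end{equation}
has a real solution $\ell\in H^\infty$ that depends smoothly on $w$. With $H=\kappa e^\ell$, $h=H-\kappa$ and $\ell_1=2(4\kappa^2-\p^2)^{-1}w$, we have $\|\ell\|_{L^\infty}\le1$ and
\begin{gather}
\|h\|+\|\ell'\|\sim\kappa\|\ell\|+\|\ell'\|\sim a,\label{l1}\\
\kappa\|\ell-\ell_1\|+\|(\ell-\ell_1)'\|\lesssim\kappa^{-1/2}a^2,\qquad \|\ell-\ell_1\|_{L^1}\lesssim\kappa^{-2}a^2.\label{l2}
\end{gather}
The derivative $\dot\ell=D\ell[G]$ of $\ell$ in a direction $G$ satisfies
\begin{equation}\label{l3}
\kappa\|\dot\ell\|+\|\dot\ell'\|\lesssim|G|_\kappa .
\end{equation}
\end{Lemma}

\begin{proof}
By scaling we may take $\kappa=1$. The right side of \eqref{sub} is an analytic map from $H^1$ to $H^{-1}$ whose derivative at $0$ is $\frac12(4-\p^2)$. The inverse function theorem gives $\ell$, \eqref{l1}, \eqref{l3} and the first bound in \eqref{l2}. The $L^1$ bound and the smoothness of $\ell$ follow from
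$\ell-\ell_1=-2(4-\p^2)^{-1}(e^{2\ell}-1-2\ell+\frac14\ell'^2)$.
\end{proof}

Define $\sigma=h^2+\frac14\ell'^2$ and $\varrho=\sigma-\frac12(\ell-h/\kappa)''$. Then $I:=\int\sigma\,dx\sim a^2$, and \eqref{sub} reads
\begin{equation}\label{sub2}
w=2\kappa h-\tfrac12\ell''+\sigma=\Bigl(2\kappa-\frac{\p^2}{2\kappa}\Bigr)h+\varrho .
\end{equation}

\begin{Lemma}\label{L22}
In the setting of Lemma \ref{L21}, let $v,G\in H^\infty$ be real. Then
\begin{equation}\label{dI}
DI[\cK(w)]=0,\qquad DI[G]=\int(1-e^{-\ell})G\,dx,\qquad |DI[(vw)']|\lesssim\|v'\|_{W^{1,\infty}}a^2 .
\end{equation}
If $|\xi|=1/(2\kappa)$, then $|\hat\varrho(\xi)-\hat\sigma(\xi)|\lesssim\kappa^{-4}a^2$ and
\begin{gather}
|D\hat\varrho(\xi)[G]|\lesssim a|G|_\kappa,\qquad |D\hat\varrho(\xi)[(vw)']|\lesssim\|v\|_{W^{2,\infty}}a^2,\label{dr1}\\
\Bigl|D\hat\varrho(\xi)[\cK(w)]-3i\xi\,\widehat{w^2}(\xi)-\frac3{i\xi}\hat\varrho(\xi)\Bigr|\lesssim(1+\|h\|_{L^\infty})a^2 .\label{dr2}
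\end{gather}
\end{Lemma}

\begin{proof}
The bound on $\hat\varrho-\hat\sigma$ follows from $|\ell-h/\kappa|\lesssim\ell^2$. A dot will denote a directional derivative. We have
\[
\mathcal L\dot\ell=\dot w,\qquad \mathcal L=-\tfrac12H\p H^{-1}\p+2H^2 .
\]
Multiplying by $h/H=1-e^{-\ell}$ and integrating gives the formula for $DI[G]$. Moreover,
\begin{equation}\label{dots}
\dot\sigma=2hH\dot\ell+\tfrac12\ell'\dot\ell',\qquad \dot\ell-\dot h/\kappa=-h\dot\ell/\kappa .
\end{equation}
By \eqref{l3} these functions have $L^1$ norm $O(a|\dot w|_\kappa)$. This proves the first bound in \eqref{dr1}.

Since $\mathcal L\ell'=w'$, we have
\[
(vw)'=\mathcal L(v\ell')+G_1,\qquad G_1=v'(w+\ell''-\tfrac12\ell'^2)+\tfrac12v''\ell',\qquad |G_1|_\kappa\lesssim\|v'\|_{W^{1,\infty}}a .
\]
For $\dot\ell=v\ell'$ one finds $\dot\sigma=v\sigma'+\frac12v'\ell'^2$. Together with \eqref{dots}, this proves both estimates for the direction $(vw)'$.

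For any smooth $b$,
\[
\mathcal L(b\ell'+b')=-\tfrac12b'''+2(w+\kappa^2)b'+w'b .
\]
When $b=2w-4\kappa^2$ the right side is $\cK(w)$. In this direction, therefore, $\dot h=(bH)'=(2wh+2\kappa w-4\kappa^2h)'$. By \eqref{sub2}, $\dot\sigma$ is the derivative of an $H^\infty$ function, so that $DI[\cK(w)]=0$, and
\[
\dot\varrho=\bigl[3w^2-4\kappa^2\varrho-(4\kappa-\kappa^{-1}\p^2)(wh)\bigr]' .
\]
Multiplying \eqref{sub2} by $h$ gives $wh=2\kappa\sigma+h^3+\frac34h\ell'^2-\frac12(h\ell')'$. Since $-12i\xi\kappa^2=3/(i\xi)$, we obtain \eqref{dr2}.
\end{proof}

In the rest of this section $q\in H^\infty$ is real, $\|q\|_{H^{-1}}\le M$, and implicit constants depend only on $M$. Fix $\kappa\lesssim1$ so large that $L+\kappa^2\ge2$ and Lemma \ref{L21} applies to $w=q$. With $\mu=H-\frac12\ell'$ and $\Gamma=e^{-\ell/2}$, equation \eqref{sub} gives
\begin{equation}\label{fact}
L+\kappa^2=-(\p+\mu)(\p-\mu),\qquad \Gamma^{-1}L\Gamma=-\p^2+\ell'\p+H^2-\kappa^2 .
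\end{equation}
Here $\|\mu-\kappa\|+\|\ell\|_{H^1}\lesssim1$.

For kernels $Z(x,y)$ we use the coordinates $X=(x+y)/2$ and $z=x-y$. Then
\[
\cA=L_x-L_y=\cA_0+q(x)-q(y),\qquad \cA_0=-2\p_X\p_z,
\]
is self-adjoint on $L^2(\R^2)$. Its iterated commutators with $\p_x$ and $\p_y$ are bounded, so its resolvents preserve $H^k(\R^2)$ for every $k\in\mathbb Z$. A function $p$ is identified with the kernel $p(X)\delta(z)$.

\begin{Lemma}\label{L23}
If $a\in L^2(\R)$ and $Z\in D(\cA)$, then $\|aZ\|+\|Za\|\lesssim\|a\|(\|Z\|+\|\cA Z\|)$.
\end{Lemma}

\begin{proof}
Let $k^2=n+\kappa^2\ge1$, $u\in H^2$, $g=(L-n)u$ and $u_1=u'-\mu u$. By \eqref{fact}, the function $\mathcal E=|u|^2+k^{-2}|u_1|^2$ satisfies
\[
|\mathcal E'|\le(2|\mu|+1)\mathcal E+|g|^2,\qquad \int\mathcal E\,dx\le2\|u\|^2+\|u\|\|g\| .
\]
Gronwall's inequality on unit intervals gives $\|u\|_{L^\infty}\lesssim\|u\|+\|(L-n)u\|$, uniformly in $n$.

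For integers $n$ let $\chi_n=1_{[n,n+1)}(L)$. Since $(L-n)Z\chi_n=(\cA Z)\chi_n+Z\chi_n(L-n)$, we get $\|aZ\chi_n\|\lesssim\|a\|(\|Z\chi_n\|+\|(\cA Z)\chi_n\|)$. Square and sum over $n$. The bound for $Za$ follows by taking adjoints.
\end{proof}

Let $\cX$, $\cQ$ and $\cQ^*$ be the complex Hilbert spaces defined by $\int|\hat p|^2m\,d\xi<\infty$, with weights
\[
m=\frac1{|\xi|},\qquad m=\frac{\xi^2+\xi^{-2}}{|\xi|},\qquad m=\frac1{|\xi|(\xi^2+\xi^{-2})},
\]
respectively. We always write $\theta=\p^{-1}p$ and $\Theta=\p^{-2}p$, and we set
\[
\omega(p_1,p_2)=\int p_1\bar\theta_2\,dx,\qquad \cW=\theta_1'\bar\theta_2-\theta_1\bar\theta_2' .
\]
Let $\mathcal H$ be the space of $B\in L^2(\R^2)$ with $(\cA-i)B=0$ in $\{z\ne0\}$. We write $H^k_\pm$ for $H^k(\{z>0\})\oplus H^k(\{z<0\})$.

\begin{Lemma}\label{L24}
For $p\in\cX$ there is a unique $B=B[p]\in L^2(\R^2)$ with $(\cA-i)B=p$. The map $p\mapsto B$ is an isomorphism of $\cX$ onto $\mathcal H$, and it is bounded from $\cQ$ to $H^1_\pm$, with constants $C_q$. The traces $\tau^\pm$ of $B$ on $z=0^\pm$ satisfy $\theta=2(\tau^--\tau^+)$.

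Put $\langle p_1,p_2\rangle_q=\langle B_1,B_2\rangle$ and $\|p\|_{(0)}=\|B\|$, and define a unitary involution $J$ by $B[Jp]=\sgn(z)B[p]$. Then
\begin{equation}\label{low}
\|p\|_{H^{-1}}\lesssim\|p\|_{(0)},\qquad \omega(p_1,p_2)=4i\langle Jp_1,p_2\rangle_q .
\end{equation}
For $p,p_1,p_2\in\cQ$ and $a\in W^{1,\infty}(\R)$ we have $\|zB\|\le2\|B_X\|$ and
\begin{equation}\label{green}
\Bigl|\int a\cW\,dx-8i\iint\sgn(z)a(X)B_1\bar B_2\Bigr|\lesssim\|a'\|_{L^\infty}\bigl(\|B_1\|_{H^1_\pm}\|B_2\|+\|B_1\|\|B_2\|_{H^1_\pm}\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
For $q=0$ the solution $B_0$ has Fourier transform in $X$ equal to
\[
\frac{i\hat p(\xi)}{2|\xi|}\,e^{-z/(2\xi)}\,1_{\{z\xi>0\}} .
\]
Hence $\|B_0\|\sim\|p\|_\cX$, and $\|B_0\|_{H^1_\pm}\lesssim\|p\|_\cQ$. In general $B=B_0-(\cA-i)^{-1}[q,B_0]$ and $B_0=B+(\cA_0-i)^{-1}[q,B]$. If $p\in\cQ$, then $[q,B_0]\in H^1(\R^2)$, because $q(x)-q(y)$ vanishes where $B_0$ jumps. Conversely, let $B\in\mathcal H$. Then $B_{Xz}\in L^2$ on each half-plane, so the one-dimensional trace inequality in $z$ gives $|\xi|^{1/2}\hat\tau^\pm\in L^2$, and $(\cA-i)B=2(\tau^--\tau^+)'\delta(z)$. This proves the first paragraph.

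Given $\varphi\in H^1(\R)$, let $Z=\Gamma(x)\Gamma(y)(e^\ell\varphi)(X)\chi(z)$, where $\chi\in C_c^\infty$ and $\chi(0)=1$. Its trace on $z=0$ is $\varphi$. By \eqref{fact}, $\|Z\|+\|\cA Z\|\lesssim\|\varphi\|_{H^1}$. Indeed, the worst term is $\ell'(x)(e^\ell\varphi)'(X)\chi(z)$, or its analogue with $y$, and it is dominated by a product of $L^2$ functions of independent variables. The identity $\int p\bar\varphi=\langle B,(\cA+i)Z\rangle$ now gives the first claim in \eqref{low}.

Off the diagonal we have
\begin{equation}\label{div}
2iB_1\bar B_2=-\p_z(B_{1X}\bar B_2-B_1\bar B_{2X})-\p_X(B_{1z}\bar B_2-B_1\bar B_{2z}).
\end{equation}
If $\bar B_2(X,z)$ is replaced by $\bar B_2(X,-z)$ on the right side, the left side is replaced by $0$. Multiply both identities by $a(X)$ and integrate over each half-plane. Up to the error in \eqref{green}, the first gives
\[
\int a\bigl((\tau_1^\pm)'\bar\tau_2^\pm-\tau_1^\pm(\bar\tau_2^\pm)'\bigr)=\pm2i\iint_{\pm z>0}aB_1\bar B_2,
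\]
and the second shows that the corresponding integrals with opposite signs on $\tau_1$ and $\tau_2$ vanish. This proves \eqref{green}. The choice $a=1$ and density give the second claim in \eqref{low}. Finally, multiply \eqref{div} with $B_1=B_2$ by $\min(|z|,R)^2$, integrate, and let $R\to\infty$. This gives $\|zB\|\le2\|B_X\|$.
\end{proof}

Define $\Lambda:\cQ\to\cQ^*$ by
\begin{equation}\label{Lam}
\Lambda p=-\tfrac12p''+2qp+q'\theta+\tfrac12\Theta,
\end{equation}
and let $D(\Lambda)=\{p\in\cQ:\Lambda p\in\cX\}$.

\begin{Lemma}\label{L25}
The operator $\Lambda$ is self-adjoint for $\langle\cdot,\cdot\rangle_q$ and commutes with $J$. For large real $|\lambda|$, the map $\Lambda-i\lambda:\cQ\to\cQ^*$ is invertible. Put $\|p\|_{(r)}=\|(1+\Lambda^2)^{r/2}p\|_{(0)}$. Then for $p\in D(\Lambda)$,
\begin{equation}\label{trace}
\|B\|_{H^1_\pm}+\|\theta\|_{H^1}\lesssim\|p\|_{(1/2)},\qquad
\|\theta\|_{L^2\cap L^\infty}\lesssim\|p\|_{(0)}^{1/4}\|p\|_{(1/2)}^{3/4},
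\end{equation}
and for $p\in\cX$,
\begin{equation}\label{up}
\|p\|_{(-1/2)}\lesssim\|p\|_{H^{-1}} .
\end{equation}
\end{Lemma}

\begin{proof}
For $q=0$ we get the multiplier $\Lambda_0$ with symbol $\frac12(\xi^2-\xi^{-2})$, and $(\Lambda_0-i\lambda)^{-1}:L^2\to\cQ$ has norm $O(|\lambda|^{-1/4})$. The perturbation $p\mapsto2qp+q'\theta$ is bounded from $\cQ$ to $L^2\subset\cQ^*$. A Neumann series gives the invertibility.

\emph{Self-adjointness.} Let $p\in D(\Lambda)$. Then $\Lambda_0p\in H^{-1/2}$, so $p\in H^{3/2}$ and $\Theta\in L^2$. A direct computation gives
\[
(\cA-i)\bigl[\tfrac12(\theta\p+\p\theta)-\tfrac i2\Theta\bigr]=Lp+pL-\Lambda p .
\]
The operator in brackets has its kernel on the diagonal, and $\cA-i$ is injective on each $H^k(\R^2)$. Therefore
\begin{equation}\label{S}
B[\Lambda p]=(L_x+L_y)B\qquad\text{in }\{z\ne0\}.
\end{equation}
Commuting $\p_X$ with $\cA$ and using $p',p''\in\cX$, we get $B_{XX}\in L^2$. By \eqref{S} and the equation for $B$, it follows that $B\in H^2_\pm$. On either half-plane, Green's formula for $L_x+L_y$ produces a multiple of the boundary term $\int(B_{1z}\bar B_2-B_1\bar B_{2z})\,dX$. On the boundary we have $B=2iB_{Xz}$, so the integrand is $-2i\p_X(B_{1z}\bar B_{2z})$ and the term vanishes. Thus $\Lambda$ is symmetric both for $\langle\cdot,\cdot\rangle_q$ and for $\langle J\cdot,\cdot\rangle_q$. Since $\Lambda\pm i\lambda$ maps $D(\Lambda)$ onto $\cX$, the operator $\Lambda$ is self-adjoint, and it commutes with $J$.

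\emph{The bound on $B$.} We work in $\{x>y\}$; the other half-plane is similar. By \eqref{S}, $\|L_xB\|+\|L_yB\|\lesssim\|p\|_{(1)}$ there. The second formula in \eqref{fact} and the inequality $\|u'\|_{L^\infty}\le\delta\|u''\|+C_\delta\|u\|$ give $\|\Gamma^{-1}u\|_{H^2}\lesssim\|Lu\|+\|u\|$ on every half-line. So $p\mapsto\Gamma(x)^{-1}B$ is bounded from $\|\cdot\|_{(0)}$ to $L^2_yL^2_x$ and from $\|\cdot\|_{(1)}$ to $L^2_yH^2_x$. Interpolation gives $\|B_x\|\lesssim\|p\|_{(1/2)}$. The same argument applies to $B_y$.

\emph{The bound on $\theta$.} Let $u_1=(\p_x-\mu(x))B$ and $u_2=(\p_y-\mu(y))B$. By \eqref{fact},
\[
\p_xu_1=-\mu(x)u_1+(\p_y+\mu(y))u_2-iB,\qquad \p_xu_2=\mu(x)u_2+(\p_y-\mu(y))u_1 .
\]
Put $\mathcal E(x)=\int_{-\infty}^x(|u_1|^2+|u_2|^2)\,dy$ and $m(x)=\int_{-\infty}^x|B|^2dy$. The terms with $\mu(y)$ cancel in $\mathcal E'$, and $u_1+u_2=(\tau^+)'-2\mu\tau^+$ on the diagonal. Hence
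\[
|(\tau^+)'-2\mu\tau^+|^2\le\mathcal E'+(2|\mu|+1)\mathcal E+m .
\]
The right side is nonnegative, so Gronwall's inequality gives $\sup_{[n,n+1]}\mathcal E\lesssim\int_n^{n+2}(\mathcal E+m)$. Integrating the displayed inequality then gives
\[
\|(\tau^+)'-2\mu\tau^+\|^2\lesssim\int(\mathcal E+m)\,dx\lesssim\|B\|_{H^1_\pm}^2 .
\]
We also have $\|\tau^+\|^2\lesssim\|B\|\|B\|_{H^1_\pm}$ and $\|\mu\tau^+\|\lesssim\|\tau^+\|_{L^2\cap L^\infty}$. The inequality $\|\tau^+\|_{L^\infty}^2\le\|\tau^+\|\|(\tau^+)'\|$ now yields \eqref{trace}.

Finally, by \eqref{low}, $4\|p\|_{(-1/2)}$ is the supremum of $|\omega(p,\psi)|$ over $\psi\in D(\Lambda)$ with $\|\psi\|_{(1/2)}\le1$. Thus \eqref{up} follows from \eqref{trace}.
\end{proof}

\section{A priori estimates}

In this section and the next, $A,T\ge1$ and $q$ is a regular solution with $\|q(0)\|_{H^{-1}}\le A$. We work on $[0,T]$. Implicit constants depend only on $A$ and $T$.

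\begin{Lemma}\label{L31}
There is $K=K(A,T)$ such that for $\kappa\ge K$,
\begin{align}
|q(t)|_\kappa&\lesssim|q(0)|_\kappa+\kappa^{-1},\label{ap1}\\
\|\Pi_\kappa q(t)\|&\lesssim\|\Pi_\kappa q(0)\|+|q(0)|_\kappa+\kappa^{-1/2}.\label{ap2}
\end{align}
In particular, $\|q(t)\|_{H^{-1}}\lesssim1$. Moreover, there is a real $V\in C^1([0,T];L^2)$, with $\hat V$ supported in $[-1,1]$ and $\p^{-1}V\in C([0,T];L^2)$, such that $e:=V_t-3\p^{-1}V$ satisfies
\begin{equation}\label{ap3}
\|V\|+\|e\|+\|\p^{-1}(q-V)\|_{L^2+L^\infty}\lesssim1 .
\end{equation}
\end{Lemma}

\begin{proof}
In Steps 1--3, $C_0$ and $C_1$ are absolute constants, and $C_A$ depends only on $A$.

\emph{Step 1: splitting.} Let $K\ge4$ be large and $\Pi=\Pi_K$. Put
\[
v(t)=\Pi q(0)+3\int_0^t\p^{-1}\Pi q\,dt',\qquad w=q-v .
\]
Then $v=\Pi v$ and
\[
w_t=\cK(w)+6(vw)'+G,\qquad G=3\p^{-1}(1-\Pi)w+\cK(v).
\]
We argue by continuity, under the assumptions
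\begin{equation}\label{boot}
|w|_K\le C_1A,\qquad \|v\|\le5C_1AK .
\end{equation}
For large $K$, Lemmas \ref{L21} and \ref{L22} then apply to $w$ for every $\kappa\ge K$. Bernstein's inequality gives
\begin{equation}\label{bern}
\|v'\|_{W^{1,\infty}}\le C_AK^{-1/2},\qquad \|v\|_{L^\infty}+\|\cK(v)\|\le C_AK^{1/2},\qquad |G|_\kappa\le C_AK .
\end{equation}

\emph{Step 2: the estimate for $w$.} Write $1-e^{-\ell}=\ell_1+n$ and $a=|w|_\kappa$. By \eqref{l1} and \eqref{l2}, the norms of $n$ in $L^1$ and $L^2$ are bounded by absolute multiples of $\kappa^{-2}a^2$ and $\kappa^{-3/2}a^2$. By skew-symmetry, $\int\ell_1\p^{-1}(1-\Pi)w=0$. The part of $\p^{-1}(1-\Pi)w$ with $|\xi|\le1$ has $L^\infty$ norm at most $C_AK^{3/2}$, and the rest has $L^2$ norm at most $C_AK$. Hence \eqref{dI} and \eqref{bern} give
\[
|I_t|\le C_AK^{-1/2}I+C_AK^{1/2}\kappa^{-1}I^{1/2}.
\]
If $K$ is large in terms of $A$ and $T$, we conclude that
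\begin{equation}\label{w}
|w(t)|_\kappa\le C_0\bigl(|q(0)|_\kappa+K/\kappa\bigr),\qquad\kappa\ge K,
\end{equation}
where we may take $C_0\ge1$. With $C_1=4C_0$, this improves the first bound in \eqref{boot} by a factor of two.

\emph{Step 3: low frequencies.} Let $\kappa_\xi=1/(2|\xi|)$. Denote by $\varrho_\kappa$ and $h_\kappa$ the functions associated with $w$ and $\kappa$, and define
\[
\hat V(\xi)=1_{\{\kappa_\xi\ge K\}}\bigl(\hat q(\xi)-\hat\varrho_{\kappa_\xi}(\xi)\bigr).
\]
In $\hat e$, the two terms $3i\xi\widehat{w^2}$ coming from \eqref{q} and from \eqref{dr2} cancel. Also $|\xi\,\widehat{(2vw+v^2)}(\xi)|\le C_AK$ on the support of $\hat V$, since only frequencies of $w$ below $1/K$ contribute. Thus \eqref{dr1}, \eqref{dr2} and \eqref{bern} give
\[
|\hat e(\xi)|\le|\xi|^3|\hat q(\xi)|+C_A\bigl(K+\|h_{\kappa_\xi}\|_{L^\infty}\bigr).
\]
By \eqref{l2}, $\|h_\kappa\|_{L^\infty}\le C_A(1+\kappa\|\ell_1\|_{L^\infty})$. By the Cauchy--Schwarz inequality,
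\[
\|\ell_1\|_{L^\infty}^2\le C\kappa^{-1/2}\int\frac{|\zeta|^{1/2}|\hat w(\zeta)|^2}{(\zeta^2+\kappa^2)^{3/2}}\,d\zeta,
\qquad\text{so}\qquad\int_N^\infty\|\ell_1\|_{L^\infty}^2\,d\kappa\le C|w|_N^2 ,
\]
with $C$ absolute. Since $|d\xi|=d\kappa_\xi/(2\kappa_\xi^2)$, we obtain for $N\ge K$
\[
\|\Pi_Ne\|\le C_A\bigl(KN^{-1/2}+|w|_N\bigr),\qquad \|\Pi_N(q-V)\|\le C_AN^{-1/2}.
\]
The group $e^{3t\p^{-1}}$ is unitary, so
\begin{equation}\label{lowq}
\|\Pi_Nq(t)\|\le\|\Pi_Nq(0)\|+C_AT\Bigl(KN^{-1/2}+\sup_{t'\le t}|w(t')|_N\Bigr).
\end{equation}
Taking $N=K$ gives $\|v\|\le\|\Pi q\|+3K|w|_K\le4C_1AK$ for large $K$. This closes the continuity argument.

Now fix $K$. Estimates \eqref{ap1} and \eqref{ap2} follow from \eqref{boot}, \eqref{w} and \eqref{lowq}. We have also bounded $\|V\|$ and $\|e\|$. The stated time regularity of $V$ follows by dominated convergence, because $|\hat\varrho_{\kappa_\xi}(\xi)|\le C_q\xi^2$ and $\|h_\kappa\|_{L^\infty}\le C_q$.

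\emph{Step 4: the primitive.} Since $\|\p^{-1}(1-\Pi)q\|\lesssim1$, it remains to bound $\p^{-1}(\Pi q-V)$ in $L^\infty$. By \eqref{l2}, $\sigma$ differs from $\kappa^2\ell_1^2+\frac14\ell_1'^2$ by $O(\kappa^{-1/2})$ in $L^1$. Therefore, with $\kappa=\kappa_\xi$,
\[
\hat\varrho_\kappa(\xi)=\frac1{\sqrt{2\pi}}\int_{\zeta_1+\zeta_2=\xi}\frac{(4\kappa^2-\zeta_1\zeta_2)\,\hat w(\zeta_1)\hat w(\zeta_2)}{(\zeta_1^2+4\kappa^2)(\zeta_2^2+4\kappa^2)}\,d\zeta_1+O(\kappa^{-1/2}).
\]
For dyadic $N\ge2$, let $r_N$ and $\tilde r_N$ be the parts of $\p^{-1}w$ with frequencies in $N\le|\zeta|<2N$ and in $N/2\le|\zeta|<4N$. Put $c_N=\|\tilde r_N\|$ and $c_1=\|w\|_{H^{-1}}$, so that $\sum c_N^2\lesssim1$. When $|\zeta_1|\sim N\ge\kappa$, the multiplier equals $-1/(\zeta_1\zeta_2)+O(\kappa^2N^{-4})$. When $|\zeta_1|\lesssim\kappa$, it is $O(\kappa^{-2})$. Hence
\[
\hat\varrho_{\kappa_\xi}(\xi)=\sum_{N\ge\kappa_\xi}\widehat{r_N\tilde r_N}(\xi)+O\Bigl(\kappa_\xi^{-1/2}+\sum_{N\ge1}\min\Bigl(\frac N{\kappa_\xi},\frac{\kappa_\xi}N\Bigr)^2c_N^2\Bigr).
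\]
The error is integrable against $d\xi/|\xi|$, so it contributes a bounded function. The $N$th main term contributes the convolution of $r_N\tilde r_N$ with a multiple of $\int_{1/(2N)}^{1/(2K)}\xi^{-1}\sin(x\xi)\,d\xi$. This kernel is uniformly bounded and $\sum\|r_N\tilde r_N\|_{L^1}\lesssim1$. The proof of \eqref{ap3} is complete.
\end{proof}

\section{Linearized estimates}

The objects of Lemmas \ref{L24} and \ref{L25} are now formed with $q(t)$. By Lemma \ref{L31}, the implicit constants in Section 2 depend only on $A$ and $T$. Let $\mathcal Z=\p^2H^\infty$. This space is dense in $\cX$ and in $\cQ$.

\begin{Lemma}\label{L41}
The propagator of \eqref{lin} preserves $\mathcal Z$. It is strongly continuous and bounded, with constants $C_q$, on $\cX$ and on $\cQ$. Solutions in $\mathcal Z$ satisfy \eqref{key} and
\begin{equation}\label{forms}
\frac d{dt}\omega(p_1,p_2)=0,\qquad \frac d{dt}\omega(\Lambda p_1,p_2)=\int f\cW\,dx .
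\end{equation}
\end{Lemma}

\begin{proof}
The primitive solves $\theta_t=-\theta'''+6q\theta'+3\Theta$. Since $\p^{-1}$ is skew-adjoint and $q$ is smooth, the usual energy estimates give propagators for $p$ and for $\theta$ on every $H^s$. Duhamel's formula for $\theta$ then gives the claim on $\cX$. The Fourier transforms of $q\theta'$ and $\p_t(q\theta')$ are bounded by $C_q\|\theta\|$ on $|\xi|\le1$. An integration by parts in time in Duhamel's formula therefore gives
\[
\hat\theta(t,\xi)=e^{it(\xi^3-3/\xi)}\hat\theta(0,\xi)+O\bigl(C_q|\xi|\,\|\theta(0)\|\bigr),\qquad|\xi|\le1 .
\]
This proves the claims on $\cQ$ and $\mathcal Z$.

The identities \eqref{key} follow from $[P,L]=\cK(q)$ and
\begin{equation}\label{Pa}
[P,a]=-12\p a'\p-4a'''+6qa',\qquad \cA^2\theta=4\p p'\p+p'''+2q'p .
\end{equation}
The first identity in \eqref{forms} is immediate. For the second, write
\[
\omega(\Lambda p_1,p_2)=-\frac12\int\theta_1'''\bar\theta_2+\int q\cW+\frac12\int\Theta_1\bar\theta_2 .
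\]
Put $I_1=3\int q'(\theta_1''\bar\theta_2'-\theta_1'\bar\theta_2'')$ and $I_2=3\int q(\theta_1'\bar\Theta_2-\Theta_1\bar\theta_2')$. The time derivatives of the three terms are $I_1$, $\int f\cW-I_1+I_2$ and $-I_2$.
\end{proof}

By \eqref{ap3}, the only part of $f$ that is not controlled in $L^2+L^\infty$ is $3\p^{-1}V$. The next lemma removes it.

\begin{Lemma}\label{L42}
There are self-adjoint operators $F(t)$ and a function $\nu\ge1$ with $\int_0^T\nu\,dt\lesssim1$ such that, for $\theta\in H^\infty$,
\begin{equation}\label{F}
\|F\|_\op\lesssim1,\qquad \|D_tF-3\p^{-1}V\|_\op\lesssim\nu,\qquad \|[F,\theta]\|+\|[[L,F],\theta]\|\lesssim\nu\|\theta'\|_{H^{-1}} .
\end{equation}
Moreover, $F$ is $C^1$ in the operator norm, $\|F\|\le C_q$, and the iterated commutators of $F$ with $\p$ are bounded.
\end{Lemma}

\begin{proof}
Choose $c\lesssim1$ so that $\sL=L-V+c\ge3$ and $\langle\sL u,u\rangle\sim\|u\|_{H^1}^2$. Let $E_s=e^{-s\sL}$. By the spectral theorem and the Gagliardo--Nirenberg inequality,
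\[
\|E_s\|_{L^2\to H^1}\lesssim s^{-1/2}e^{-2s},\qquad \|E_s\|_{L^2\to L^\infty}\lesssim s^{-1/4}e^{-2s}.
\]
The second bound gives $\|E_sa\|=\|aE_s\|\lesssim s^{-1/4}e^{-2s}\|a\|$ for functions $a$. Writing $a=a_1'+a_2$ with $a_j\in L^2$, we deduce
\begin{equation}\label{EaE}
\|E_saE_s\|\lesssim s^{-3/4}e^{-s}\|a\|_{H^{-1}} .
\end{equation}
Define
\[
\hat V_s(\xi)=\frac1{2\xi^2}e^{-s/(2\xi^2)}\hat V(\xi),\qquad F=\int_0^\infty E_sV_sE_s\,ds ,
\]
and define $e_s$ from $e$ by the same multiplier. By the Cauchy--Schwarz inequality, $\|V_s\|_{L^\infty}+\|e_s\|_{L^\infty}\lesssim s^{-3/4}$. This proves the first bound in \eqref{F}. The last sentence of the lemma follows from Duhamel's formula for $E_s$, from $V\in C^1_tL^2$, and from $\|V_s\|\lesssim s^{-1/2}\|\p^{-1}V\|$.

Let $V^{(N)}$, $N\le2$ dyadic, be the smooth Littlewood--Paley pieces of $V$. By van der Corput's lemma, the kernel of $e^{3t\p^{-1}}$ localized to $|\xi|\sim N$ is $O(|t|^{-1/2}N^{3/2})$. The $TT^*$ argument and \eqref{ap3} give $\|V^{(N)}\|_{L^4_tL^\infty_x}\lesssim N^{3/4}$. So $\nu=1+\sum_NN^{-2/3}\|V^{(N)}\|_{L^\infty}$ satisfies $\|\nu\|_{L^4_t}\lesssim1$. On the $N$th piece, the multiplier defining $V_s$ has a kernel of $L^1$ norm $O(N^{-2}(1+s/N^2)^{-2})$. Summing over $N$ gives
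\begin{equation}\label{Vs}
\|V_s\|_{L^\infty}\lesssim\nu s^{-2/3},\qquad \|V_s'\|_{W^{2,\infty}}\lesssim\nu s^{-1/6}.
\end{equation}

We next compute $D_tF$. We have $D_t\sL=3\p^{-1}(q-V)-e+[P,V]$. By \eqref{ap3} and \eqref{Pa}, this operator has norm $O(1)$ from $H^1$ to $H^{-1}$. Hence
\[
\|D_tE_s\|_\op=\Bigl\|\int_0^sE_{s-s'}(D_t\sL)E_{s'}\,ds'\Bigr\|_\op\lesssim e^{-s}.
\]
Since $\p_tV_s=6\p_sV_s'+e_s$, formula \eqref{Pa} gives
\[
D_tV_s=6\p_sV_s'-6(\sL V_s'+V_s'\sL)+e_s-2V_s'''+(6q-12V+12c)V_s' .
\]
Between two factors $E_s$, the first two terms combine into $6\p_s(E_sV_s'E_s)$. Its integral in $s$ is $-6\lim_{s\to0}V_s'=3\p^{-1}V$. By \eqref{EaE} and \eqref{Vs}, every other contribution to $D_tF$ has an integrand of operator norm $O(\nu s^{-11/12}e^{-s})$. This proves the second bound in \eqref{F}.

For the third bound, assume $\|\theta'\|_{H^{-1}}=1$, and write $\theta=\theta_1+\theta_2$ with $\|\theta_1\|+\|\theta_2'\|\lesssim1$. Since
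\[
[E_s,\theta_2]=\int_0^sE_{s-s'}(\theta_2'\p+\p\theta_2')E_{s'}\,ds',
\]
we get $\|[E_s,\theta]\|\lesssim s^{-1/4}e^{-s}$. As $V_s$ commutes with $\theta$, \eqref{Vs} gives $\|[F,\theta]\|\lesssim\nu$. Next,
\[
[L,F]=[V,F]-\int_0^\infty E_s(V_s'\p+\p V_s')E_s\,ds .
\]
The first term contributes $[V,[F,\theta]]$, which is already controlled. The commutator of the integrand with $\theta$ is
\[
[E_s,\theta](2V_s'\p+V_s'')E_s+2E_sV_s'\theta'E_s+E_s(2\p V_s'-V_s'')[E_s,\theta].
\]
By \eqref{EaE} and \eqref{Vs}, each of these terms has Hilbert--Schmidt norm $O(\nu s^{-11/12}e^{-s})$.
\end{proof}

\begin{Lemma}\label{L43}
Every solution of \eqref{lin} in $\cX$ satisfies $\|p(t)\|_{(0)}\lesssim\|p(t')\|_{(0)}$ for all $t,t'\in[0,T]$.
\end{Lemma}

\begin{proof}
By density we may assume that $p\in\mathcal Z$. Let $\tA=\cA-\ad_F$ and $\tilde B=(\tA-i)^{-1}p$. Then $\tilde B=B+(\tA-i)^{-1}[F,B]$ belongs to $C^1_tL^2$, and $\|\tilde B\|\sim\|B\|$ by \eqref{F}. The resolvents of $\tA$ preserve each $H^k(\R^2)$, so the identities below hold in these spaces. Put
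\[
G=D_t(L-F)=3\p^{-1}(q-V)-(D_tF-3\p^{-1}V).
\]
Applying $D_t$ to $(\tA-i)\tilde B=p$ and using \eqref{key}, we get
\[
D_t\tilde B=3(\tA+i)\theta+\mathcal R,\qquad \mathcal R=(\tA-i)^{-1}\bigl(3(\cA^2-\tA^2)\theta-[G,\tilde B]\bigr).
\]
Here
\[
(\cA^2-\tA^2)\theta=(2\tA+\ad_F)[F,\theta]+[[F,L],\theta].
\]
By \eqref{F} and \eqref{low}, the contribution of this term to $\mathcal R$ has norm $O(\nu\|\tilde B\|)$. By \eqref{ap3} and \eqref{F}, $G$ is the sum of an operator of norm $O(\nu)$ and a function of $L^2$ norm $O(1)$. The latter is handled by the dual form of Lemma \ref{L23}. Thus
\begin{equation}\label{R}
\|\mathcal R\|\lesssim\nu\|\tilde B\| .
\end{equation}

It remains to show that the singular term $3(\tA+i)\theta$ does not change $\|\tilde B\|$. For $\eta\ge1$ let $\mathcal M=(1+i\tA/\eta)^{-1}$ and $\mathcal M_0=(1+i\cA_0/\eta)^{-1}$. In the rest of the proof, the constants in $O(\cdot)$ may depend on $q$ and $p$. Both $\mathcal M^2\tilde B$ and $D_t(\mathcal M^2\tilde B)$ lie in $L^2$, and $[P,\cdot]$ is skew-adjoint. Since $D_t\mathcal M=-i\eta^{-1}\mathcal M\ad_G\mathcal M$, we obtain
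\begin{equation}\label{reg}
\frac d{dt}\|\mathcal M^2\tilde B\|^2=6\operatorname{Re}\langle\mathcal M^2\theta,\mathcal M^2p\rangle+2\operatorname{Re}\langle\mathcal M^2\mathcal R,\mathcal M^2\tilde B\rangle+O(\nu/\eta).
\end{equation}

Let $j\in\{1,2\}$. The Fourier transform of $\mathcal M_0^jp$ in $(X,z)$ is $(2\pi)^{-1/2}\hat p(\xi)(1+2i\xi\zeta/\eta)^{-j}$. Hence $\|\mathcal M_0^jp\|=O(\eta^{1/2})$ and $\|z\mathcal M_0^jp\|=O(\eta^{-1/2})$. Also $\|\mathcal M_0^jp\|_\op\le\|p\|_{L^\infty}$, because $\mathcal M_0$ is an average of conjugations by $e^{is\p^2}$. Since $q$ is Lipschitz and $F$ is Hilbert--Schmidt, it follows that $\|[q-F,\mathcal M_0^jp]\|=O(1)$. The resolvent identity now gives $\|\mathcal M^2p-\mathcal M_0^2p\|=O(\eta^{-1})$. The same bounds hold for $\theta$. Therefore, with a real constant $c$,
\[
\langle\mathcal M^2\theta,\mathcal M^2p\rangle=c\,\eta\int\hat\theta\,\overline{\hat p}\,\frac{d\xi}{|\xi|}+O(\eta^{-1/2}).
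\]
The integral is purely imaginary because $\hat p=i\xi\hat\theta$. Integrate \eqref{reg} in time and let $\eta\to\infty$. By \eqref{R}, $|\frac d{dt}\|\tilde B\|^2|\lesssim\nu\|\tilde B\|^2$, and Gronwall's inequality applies.
\end{proof}

The following estimate is the one used for Theorem \ref{T1}.

\begin{Lemma}\label{L44}
Let $p$ be a solution of \eqref{lin} in $\mathcal Z$, and let $t\in[0,T]$. There is $b\in H^\infty$ with $\p^{-1}b\in L^2$ such that
\begin{equation}\label{rep}
p(t)=-\tfrac12b'''+2q(t)b'+q'(t)b+\tfrac12\p^{-1}b-ib',\qquad \|b\|_{H^1}\lesssim\|p(0)\|_{H^{-1}} .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $\lambda\ge1$, and let $a(t)$ be the part of $V(t)$ with frequencies $|\xi|\le\lambda^{-1/16}$. By \eqref{ap3},
\begin{equation}\label{a}
\|a\|_{L^\infty}+\|a_t'\|_{L^\infty}\lesssim1,\qquad \|a'\|_{W^{2,\infty}}\lesssim\lambda^{-3/32},\qquad \|f-a_t\|_{L^2+L^\infty}\lesssim\lambda^{1/16}.
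\end{equation}
Define $\mathcal V$ on $\cX$ by $\langle\mathcal Vp_1,p_2\rangle_q=2\iint a(X)B_1\bar B_2$. It is self-adjoint, has norm $O(1)$, and commutes with $J$. By \eqref{low},
\[
\omega(\mathcal Vp_1,p_2)=8i\iint\sgn(z)\,a(X)B_1\bar B_2 .
\]
Put $\tilde\Lambda=\Lambda-\mathcal V$.

\emph{Step 1: the variation of $\tilde\Lambda$.} For a solution in $\mathcal Z$ we have $B\in C^1_tL^2$ and $\p_X^kB\in H^1_\pm$ for all $k$. The equation for $B$ then gives $B_{Xzz}\in L^2$ off the diagonal. By \eqref{key}, $D_tB=3(\cA+i)\theta+Y$ with $Y=-(\cA-i)^{-1}[f,B]$. The first term is supported on the diagonal. So in $\{z\ne0\}$,
\[
B_t=\bigl(-\p_X^3-12\p_X\p_z^2+6q(x)\p_x+3q'(x)+6q(y)\p_y+3q'(y)\bigr)B+Y .
\]
We integrate by parts on each half-plane. The first-order terms give no boundary contribution, since $q(x)=q(y)$ on the diagonal. The remaining boundary term is a multiple of $\int a(B_{1Xz}\bar B_2+B_1\bar B_{2Xz})\,dX$, which vanishes because $B=2iB_{Xz}$ there. We obtain
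\begin{multline}\label{dV}
\frac d{dt}\iint\sgn(z)\,aB_1\bar B_2=\iint\sgn(z)\Bigl\{(a_t+a''')B_1\bar B_2+a(Y_1\bar B_2+B_1\bar Y_2)\\
-3a'\bigl[B_{1X}\bar B_{2X}+4B_{1z}\bar B_{2z}+(q(x)+q(y))B_1\bar B_2\bigr]\Bigr\}.
\end{multline}
Together with \eqref{forms}, this gives
\begin{equation}\label{dL}
\frac d{dt}\omega(\tilde\Lambda p_1,p_2)=\mathfrak d(p_1,p_2),
\end{equation}
where $\mathfrak d$ is $\int f\cW$ minus $8i$ times the right side of \eqref{dV}. The form $\mathfrak d$ is bounded on $\cQ$ and continuous in $t$. By density, \eqref{dL} holds for all solutions in $\cQ$.

We now estimate $\mathfrak d$. For any function $g$ on $\R$ we have $\|g(x)B\|+\|g(y)B\|\lesssim\|g\|\|B\|_{H^1_\pm}$. The part of $f$ with $|\xi|>1$ has $L^2$ norm $O(1)$, and the rest has Lipschitz constant $O(1)$. By Lemma \ref{L24}, therefore,
\[
\|Y\|\le\|[f,B]\|\lesssim\|B\|_{H^1_\pm}.
\]
For the last term in \eqref{dV}, write $q=q_1'+q_2$ with $\|q_j\|\lesssim1$ and integrate by parts once. Since the traces are bounded in $L^4$ by the $H^1_\pm$ norm, this term is $O(\|a'\|_{W^{1,\infty}}\|B_1\|_{H^1_\pm}\|B_2\|_{H^1_\pm})$. The term with $a_t$ is compared with $\int a_t\cW$ by \eqref{green}. What remains is $\int(f-a_t)\cW$. By \eqref{trace} and \eqref{a}, we conclude that for $p_1,p_2\in D(\Lambda)$,
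\begin{equation}\label{d}
|\mathfrak d(p_1,p_2)|\lesssim\Bigl[\lambda^{-3/32}+\lambda^{1/16}\sum_{j=1}^2\Bigl(\frac{\|p_j\|_{(0)}}{\|p_j\|_{(1/2)}}\Bigr)^{1/4}\Bigr]\|p_1\|_{(1/2)}\|p_2\|_{(1/2)} .
\end{equation}

\emph{Step 2: resolvents.} Let $R_\pm=(\Lambda\mp i\lambda)^{-1}$ and $\tilde R_\pm=(\tilde\Lambda\mp i\lambda)^{-1}$. By the resolvent identity and the spectral theorem,
\begin{equation}\label{res}
\begin{gathered}
\|\tilde R_+p\|_{(0)}\sim\|R_+p\|_{(0)}\lesssim\lambda^{-1/2}\|p\|_{(-1/2)},\qquad \|\tilde R_+p\|_{(1/2)}\lesssim\|p\|_{(-1/2)},\\
\|\tilde R_-\psi\|_{(0)}\le\lambda^{-1}\|\psi\|_{(0)},\qquad \|\tilde R_-\psi\|_{(1/2)}\lesssim\lambda^{-1/2}\|\psi\|_{(0)} .
\end{gathered}
\end{equation}
By Lemma \ref{L25} and the resolvent identity, $\tilde\Lambda\mp i\lambda:\cQ\to\cQ^*$ is invertible. It is norm continuous in $t$, and so is its inverse.

Let $\psi$ be a solution of \eqref{lin} in $\cX$, and put $\rho(t)=\omega(\tilde R_+p,\psi)(t)$. Given $t_1$ and $t_2$, let $p_1,p_2$ be the solutions in $\cQ$ with $p_1(t_1)=(\tilde R_+p)(t_1)$ and $p_2(t_2)=(\tilde R_-\psi)(t_2)$. Since $\omega$ is conserved and $\tilde\Lambda$ is symmetric for $\omega$,
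\[
\rho(t_2)-\rho(t_1)=\omega(\tilde\Lambda p_1,p_2)(t_1)-\omega(\tilde\Lambda p_1,p_2)(t_2).
\]
By \eqref{dL}, $\rho_t=-\mathfrak d(\tilde R_+p,\tilde R_-\psi)$. Estimates \eqref{d} and \eqref{res} give
\[
|\rho_t|\lesssim\lambda^{-9/16}\|p\|_{(-1/2)}\|\psi\|_{(0)} .
\]
Take the supremum over all $\psi$ with $\|\psi(t)\|_{(0)}=1$. By \eqref{low} and Lemma \ref{L43},
\[
\|R_+p(t)\|_{(0)}\lesssim\|R_+p(0)\|_{(0)}+\lambda^{-9/16}\int_0^t\|p(t')\|_{(-1/2)}\,dt' .
\]
The spectral theorem gives $\int_1^\infty\|R_+p\|_{(0)}^2\,d\lambda\sim\|p\|_{(-1/2)}^2$, and $\lambda^{-9/16}\in L^2(1,\infty)$. Gronwall's inequality and \eqref{up} therefore yield
\[
\|p(t)\|_{(-1/2)}\lesssim\|p(0)\|_{(-1/2)}\lesssim\|p(0)\|_{H^{-1}} .
\]
Finally, put $b=\p^{-1}(\Lambda-i)^{-1}p(t)$. Then \eqref{rep} follows from \eqref{Lam} and \eqref{trace}, and $b\in H^\infty$ by the equation in \eqref{rep}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

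The case $s\ge0$ is known, so let $-1\le s<0$. Equation \eqref{q} is invariant under $(t,x)\mapsto(-t,-x)$, so we may work on $[0,T]$. It suffices to show that regular data forming a Cauchy sequence in $H^s$ generate solutions forming a Cauchy sequence in $C([0,T];H^s)$. Let $A$ bound the data in $H^{-1}$, and let $Q_N$ be the projection onto $1/N\le|\xi|\le N$.

For $x\in\R$ and $0<d\le1$, let $E(x;q)$ be the lowest Dirichlet eigenvalue of $-\p^2+q$ on $I=[x,x+d]$. We compare solutions through these eigenvalues.

\emph{Step 1: the eigenvalues are Lipschitz.} Let $q^0,q^1$ be two of the solutions. For $0\le\alpha\le1$ let $q^\alpha$ be the regular solution with datum $(1-\alpha)q^0(0)+\alpha q^1(0)$. By the classical energy estimates, $q^\alpha$ is continuously differentiable in $\alpha$ with values in $H^\infty$. The derivative $p=\p_\alpha q^\alpha$ solves \eqref{lin}, with $p(0)=q^1(0)-q^0(0)\in\mathcal Z$.

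Fix $t$, and write $q=q^\alpha(t)$. Let $\psi$ be the normalized real eigenfunction on $I$. Then $|E|+\|\psi\|_{H^1(I)}\le C_d$, where $C_d$ depends only on $A$, $T$ and $d$. By \eqref{fact}, $\psi_1=\psi'-\mu\psi$ solves $\psi_1'=-\mu\psi_1-(E+\kappa^2)\psi$. Hence $|\psi'|=|\psi_1|\le C_d$ at the endpoints of $I$.

The function $\Phi=\psi^2$ satisfies $\Phi'''=4(q-E)\Phi'+2q'\Phi$. Inserting \eqref{rep} and integrating by parts, we get
\[
\p_\alpha E=\int_Ip\,\Phi=-\bigl[\psi'^2b\bigr]_x^{x+d}+(2E-i)\int_Ib'\Phi+\frac12\int_I\Phi\,\p^{-1}b .
\]
Since $\int_I\Phi=1$, it follows that
\[
\bigl|\p_\alpha E(x)-\tfrac12\p^{-1}b(x)\bigr|\le C_d\|b\|_{H^1(x,x+d)} .
\]
Take the $L^2$ norm in $x$, apply $Q_N$, and integrate in $\alpha$. By Lemma \ref{L44},
\begin{equation}\label{Lip}
\bigl\|Q_N\bigl(E(\cdot;q^1(t))-E(\cdot;q^0(t))\bigr)\bigr\|\le C_{d,N}\|q^1(0)-q^0(0)\|_{H^{-1}} .
\end{equation}

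\emph{Step 2: the eigenvalues approximate the potential.} Write $q=q_1'+q_2$ with $\|q_1\|+d\|q_2\|\lesssim|q|_{1/d}$, and put
\[
m(x)^2=\|q_1\|_{L^2(I)}^2+d^2\|q_2\|_{L^2(I)}^2 .
\]
After rescaling $I$ to $[0,1]$, the potential becomes a form perturbation of the Dirichlet Laplacian of relative size $O(d^{1/2}m(x))$. This is uniformly small when $d$ is small in terms of $A$ and $T$. Perturbation theory for a simple eigenvalue gives
\[
E(x;q)=\frac{\pi^2}{d^2}+(\chi_d*q)(x)+r(x),\qquad |r(x)|\lesssim d^{-1}m(x)^2,
\]
where $\chi_d(y)=\frac2d\sin^2(\pi y/d)1_{[-d,0]}(y)$. Therefore $\|r\|_{L^1}\lesssim|q|_{1/d}^2$. If $d\le1/(2N)$, the symbol of convolution with $\chi_d$ has modulus at least $1/2$ on $|\xi|\le N$. Combining this with \eqref{Lip} and \eqref{ap1}, we obtain for all small $d$
\begin{equation}\label{mid}
\sup_{0\le t\le T}\|Q_N(q^1-q^0)(t)\|\lesssim C_{d,N}\|q^1(0)-q^0(0)\|_{H^{-1}}+N^{1/2}\sum_{j=0,1}\bigl(|q^j(0)|_{1/d}^2+d^2\bigr).
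\end{equation}

\emph{Step 3: conclusion.} The data $q_n(0)$ form a precompact set in $H^s$. Hence $|q_n(0)|_\kappa$ and $\|\Pi_\kappa q_n(0)\|$ tend to $0$ as $\kappa\to\infty$, uniformly in $n$. In \eqref{mid}, first choose $d$ small and then take the indices large. This shows that $Q_Nq_n$ is Cauchy in $C([0,T];L^2)$ for each $N$.

By \eqref{ap2}, the frequencies $|\xi|<1/N$ of $q_n(t)$ are small for large $N$, uniformly in $n$ and $t$. For $s=-1$, \eqref{ap1} gives the same conclusion for the frequencies $|\xi|>N$. For $-1<s<0$ it follows from \eqref{ap1} and
\[
\int_N^\infty\kappa^{2s+1}|u|_\kappa^2\,d\kappa\sim_s\int(\xi^2+N^2)^s|\hat u(\xi)|^2\,d\xi .
\]
Thus $q_n$ is Cauchy in $C([0,T];H^s)$, and Theorem \ref{T1} is proved. \qed

\section{Appendix: proof of Theorem \ref{T2}}

The example is a high $\times$ high $\to$ low interaction. Fix a real $\varphi\ne0$ with $\hat\varphi\in C_c^\infty(-1,1)$, and a real $\phi$ with $\hat\phi\in C_c^\infty(\R\setminus\{0\})$ and $c_0:=\frac12\int\varphi^2\phi'>0$. Let $0<\varepsilon<-1-s$. For large $N$ put
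\[
M=N^{1+\varepsilon},\qquad q(0,x)=M\varphi(x)\cos(Nx),\qquad t_N=\frac\delta{MN},
\]
where $\delta\in(0,1)$ will be chosen independently of $N$. This datum is regular, and $\|q(0)\|_{H^s}\lesssim MN^s\to0$.

Let $g$ solve $g_t=-g'''+3\p^{-1}g$ with the same datum. Its derivatives of order $j$ are $O(MN^j)$ in $L^2\cap L^\infty$. The difference $r=q-g$ satisfies
\[
\frac d{dt}\|r\|^2=6\int g'r^2+12\int gg'r .
\]
Hence $\|r(t)\|\lesssim\delta M$ for $0\le t\le t_N$. We also have
\[
\frac d{dt}\int g^2\phi'=\int g^2\phi''''-3\int g'^2\phi''+6\int\phi'g\,\p^{-1}g=O(M^2N^2),
\]
and $\int g(0)^2\phi'=c_0M^2$ for large $N$. Therefore, on $[0,t_N]$,
\[
\int q^2\phi'=M^2\bigl(c_0+O(\delta)+O(N/M)\bigr)\ge\tfrac12c_0M^2,
\]
provided that $\delta$ is small and $N$ is large. By \eqref{q},
\[
\frac d{dt}\int q\phi=\int q\,(\phi'''-3\p^{-1}\phi)-3\int q^2\phi'\le-c_0M^2 ,
\]
since the first integral on the right is $O(M)$. For large $N$ we have $\int q(0)\phi=0$, so
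\[
\|q(t_N)\|_{H^s}\|\phi\|_{H^{-s}}\ge c_0M^2t_N=c_0\delta N^\varepsilon\to\infty .
\]
This proves Theorem \ref{T2}. \qed

\end{document}
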